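\documentclass[twocolumn,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Can a light sbottom hide from both the $Z$ and the Higgs boson?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the masses of the partners of a light sbottom in the minimal
supersymmetric model. The bounds follow at leading order from the Higgs width
and gluon fusion. They hold for any gluino mass, CP phases and stop
parameters. If the sbottom is lighter than $20$ GeV and has the mixing that
hides it from the $Z$ boson, the second sbottom must be lighter than $120$ GeV
and one stop must be lighter than $97$ GeV. For a sbottom below $5.5$ GeV the
bounds become $101$ and $80$ GeV. This tightens the limit of $125$ ($195$) GeV
obtained from $R_b$ at $2\sigma$ ($3\sigma$) and removes its assumption of a
$12$--$16$ GeV gluino. If the gluino is that light, no mass of the second
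sbottom is allowed.
\end{abstract}
\maketitle

\noindent{\bf Introduction}~~
In the minimal supersymmetric model (MSSM) the lighter sbottom $\tilde b_1$
decouples from the $Z$ boson at the mixing angle $|\cos\theta|\simeq0.39$. It
can then be far lighter than $m_Z/2$ \cite{Carena}. A sbottom of $2$--$5.5$ GeV
together with a gluino of $12$--$16$ GeV was once proposed to explain the rate
of bottom production at the Tevatron \cite{Berger}. Cao, Xiong and Yang
\cite{CXY} studied this scenario for $0.30\le|\cos\theta|\le0.45$. They found
that gluino loops lower $R_b$ too much unless $m_{\tilde b_2}<125$ ($195$) GeV
at $2\sigma$ ($3\sigma$). Cho \cite{Cho} added the oblique corrections and
obtained $m_{\tilde b_2}\lesssim180$ GeV and $m_{\tilde t_1}\lesssim98$ GeV.
These limits disappear for a heavy gluino. They also depend on CP phases
\cite{Baek} and on how the decay $Z\to b\tilde b_1^*\tilde g$ is counted
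\cite{real}.

Later work excluded a hadronically decaying sbottom up to $7.5$ GeV
\cite{Janot} and a gluino up to $51$ GeV \cite{KS}. This leaves a somewhat
heavier sbottom with a heavy gluino. The closest study to ours is that of
Batell, Wagner and Wang \cite{BWW}. They showed that the
$h\tilde b_1\tilde b_1^*$ coupling must nearly vanish, which ties
$m_{\tilde b_2}$ to $\theta$, and concluded that $m_{\tilde b_2}\lesssim300$ GeV
for $m_{\tilde b_1}\lesssim15$ GeV. They also included
$h\to\tilde b_1\tilde b_2^*$ and gluon fusion, displaying their fit for
benchmark stop parameters.

We take the use of these three Higgs observables from Ref.~\cite{BWW}. The
obstacle to a general bound is the stop sector, whose contribution to gluon
fusion can have either sign or vanish \cite{blind}. In this letter we remove
that obstacle with an identity which expresses the Higgs couplings of both
sbottoms and both stops through their common soft mass $M_{\tilde Q}$. It shows
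that a hidden sbottom forces $M_{\tilde Q}$ to be small, and that only a stop
lighter than $M_{\tilde Q}$ can have a vanishing or negative Higgs coupling.
The outcome is an upper bound on the stop mass, valid over the whole stop
parameter space, which to our knowledge is new. The identity also gives a sum
rule that holds $m_{\tilde b_2}$ close to $m_Z$. The results are in Table~1
and Eq.~(\ref{window}).
\vspace*{.2cm}

\noindent{\bf Calculations}~~
We work in the decoupling limit of the MSSM Higgs sector, with $\tan\beta\ge3$
and no flavor mixing. Squark couplings are taken at tree level and gluon fusion
at one loop. The squarks of the first two generations are assumed to be heavy.

For either sbottoms or stops the mass matrix is
\begin{equation}
M^2=\begin{pmatrix} Q+d_L & X\\ X^* & U+d_R\end{pmatrix},
\end{equation}
where $Q\equiv M_{\tilde Q}^2$ is common to the two flavors and $U$ is the
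right-handed soft term. The entries $d_{L,R}$ are proportional to $v^2$ and $X$
to $v$, with $v=246.2$ GeV. The phase of $X$ can be absorbed into
$\tilde q_R$. For sbottoms we write $d_{L,R}=D_{L,R}$, where
\begin{align}
D_L&=m_b^2+\left(\tfrac12-\tfrac13 s_W^2\right)m_Z^2|\cos2\beta|,\nonumber\\
D_R&=m_b^2+\tfrac13 s_W^2m_Z^2|\cos2\beta|,
\end{align}
and we set $S=D_L+D_R$. For stops we need only that
$d_R=m_t^2-\frac23s_W^2m_Z^2|\cos2\beta|$ is positive.

In the decoupling limit $h$ enters through $v\to v+h$. Hence
${\cal L}=-(2h/v)\,\tilde q^\dagger K\tilde q$, with
\begin{equation}
K=\frac v2\frac{\partial M^2}{\partial v}
=\begin{pmatrix} d_L & X/2\\ X^*/2 & d_R\end{pmatrix}.
\end{equation}
Let $P_{L,R}$ project on $\tilde q_{L,R}$. Comparing entries gives
\begin{equation}\label{id}
K=d_RP_R+\tfrac12\{P_L,M^2-Q\}.
\end{equation}
A mass eigenstate with left-handed fraction $c_i^2$ therefore has
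\begin{equation}\label{diag}
K_{ii}=(1-c_i^2)\,d_R+c_i^2\,(m_i^2-Q).
\end{equation}

Consider first the sbottoms, $\tilde b_1=c\,\tilde b_L+s\,\tilde b_R$ and
$\tilde b_2=-s\,\tilde b_L+c\,\tilde b_R$, with $c=\cos\theta$ and
$s=\sin\theta$. From now on $m_{1,2}$ and $K_{ij}$ refer to them, and
$\Delta=m_2^2-m_1^2$. The $LL$ entry of $M^2$ reads $Q+D_L=m_1^2+s^2\Delta$.
With Eq.~(\ref{id}) this gives
\begin{align}
K_{11}&=c^2D_L+s^2D_R-c^2s^2\Delta=S-K_{22},\nonumber\\
K_{12}&=cs\left[\tfrac12(s^2-c^2)\Delta-D_L+D_R\right].\label{Kij}
\end{align}
Solving for the masses, we have
\begin{align}
\Delta&=\frac{D_R-K_{11}}{c^2}+\frac{D_L-K_{11}}{s^2},\label{Delta}\\
Q&=m_1^2+\frac{s^2D_R-K_{11}}{c^2}.\label{Q}
\end{align}
At $K_{11}=0$, Eq.~(\ref{Delta}) is the curve of Ref.~\cite{BWW}. Using both
couplings we obtain two sum rules, which can be checked by inserting
Eq.~(\ref{Kij}):
\begin{align}
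\Delta&=2S-4K_{11}-4\cot2\theta\,K_{12},\label{sum1}\\
Q&=m_1^2+D_L-2K_{11}+2\tan\theta\,K_{12}.\label{sum2}
\end{align}
If both couplings vanish, then $\Delta=m_Z^2|\cos2\beta|+4m_b^2$.

The Higgs width into the final states $\tilde b_1\tilde b_1^*$,
$\tilde b_1\tilde b_2^*$ and $\tilde b_2\tilde b_1^*$ is
\begin{equation}\label{width}
\Gamma_{\tilde b}=\frac{3}{4\pi v^2m_h}
\left(\ell_{11}K_{11}^2+2\ell_{12}K_{12}^2\right).
\end{equation}
Here $\ell_{ij}^2=[1-(m_i+m_j)^2/m_h^2][1-(m_i-m_j)^2/m_h^2]$ for an open
channel, and $\ell_{ij}=0$ for a closed one.

The $hgg$ coupling relative to the standard model (SM) is
$\kappa_g\simeq|1+\delta|$, where \cite{Djouadi}
\begin{equation}
\delta=\sum_{\tilde q}\frac{K_{\tilde q\tilde q}}{4m_{\tilde q}^2}A(\tau),
\qquad A(\tau)=\frac{3[f(\tau)-\tau]}{\tau^2},
\end{equation}
and $\tau=m_h^2/4m_{\tilde q}^2$. We denote the real parts of the sbottom and
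stop terms by $\delta_b$ and $\delta_t$.

For $\tau\le1$ one has $f=\arcsin^2\!\sqrt\tau$. Its Taylor coefficients are
positive, so $A$ increases with $\tau$ and
\begin{equation}\label{A}
A\ge1+\tfrac{8}{15}\tau+\tfrac{12}{35}\tau^2 .
\end{equation}
For $\tau=\cosh^2(L/2)>1$ one has $f=-(L-i\pi)^2/4$. The light sbottom then
contributes $-gK_{11}/m_h^2$ to $\delta_b$, where
\begin{equation}\label{g}
g=3+\frac{3(L^2-\pi^2)}{4\cosh^2(L/2)}.
\end{equation}
This function has its maximum, $3.34$, near $L=4.3$. It satisfies $g\ge3$ for
$m_1\le20$ GeV ($L>3.6$) and $g\ge0$ for $m_1\le45$ GeV ($L>1.7$).

We now bound the stop mass. Suppose that $Q\le\bar Q$ with $\bar Q>0$, and that
the data require $\delta_b+\delta_t\le\epsilon$. If $m_{\tilde t_1}^2$ exceeds
both $\bar Q$ and $m_h^2/4$, then both stops have $A\ge1$. By
Eq.~(\ref{diag}) both also have positive couplings. Since their left-handed
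fractions add up to one,
\begin{equation}
\delta_t\ge\frac14\sum_{i=1}^2c_i^2
\Big(1-\frac{\bar Q}{m_{\tilde t_i}^2}\Big)
\ge\frac14\Big(1-\frac{\bar Q}{m_{\tilde t_1}^2}\Big).
\end{equation}
Provided $1-4\epsilon+4\delta_b>0$, it follows that in every case
\begin{equation}\label{stop}
m_{\tilde t_1}^2\le\max\Big\{\frac{m_h^2}{4},\ \bar Q,\
\frac{\bar Q}{1-4\epsilon+4\delta_b}\Big\}.
\end{equation}
The heavier stop mass, the stop mixing angle and the gluino mass do not appear.
\vspace*{.2cm}

\noindent{\bf Numerical results}~~
All numbers below follow by substitution in these formulas. Quantities of
dimension two are given in GeV$^2$. We use $m_h=125.1$ GeV, $m_Z=91.188$ GeV,
$s_W^2=0.2312$ and $m_b\le4.75$ GeV. Since $|\cos2\beta|\ge0.8$,
\begin{gather}
512\le D_R\le664,\qquad 2813\le D_L\le3540,\nonumber\\
3326\le S\le4204,\qquad D_R/S\le0.159.
\end{gather}

Our two experimental inputs are
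\begin{equation}\label{input}
\Gamma_{\tilde b}\le1.25~{\rm MeV},\qquad \epsilon=0.12 .
\end{equation}
The first corresponds to a branching ratio of $23\%$. For comparison, ATLAS
limits undetected decays to $18\%$ and invisible decays to $12\%$ at $95\%$ CL
\cite{ATLAS26}. The strongest variant of a recent global fit limits their sum
to $7\%$ \cite{Gfitter}. If sbottom pairs were instead tagged as $b\bar b$,
this width would raise the apparent $h\to b\bar b$ width by about one half,
which is not observed. The second input lies more than two standard deviations
above the measured $\kappa_g\simeq0.95\pm0.07$ \cite{ATLAS22}.

Equation~(\ref{width}) now becomes
\begin{equation}\label{ellipse}
\ell_{11}K_{11}^2+2\ell_{12}K_{12}^2\le200^2 .
\end{equation}
For $m_1\le\bar m$ this implies $|K_{11}|\le\bar K=200/\sqrt{\ell_{11}(\bar m)}$.
We consider $\bar m\le45$ GeV, so that $\bar K\le240$.

Let $x\le c^2\le0.49$ with $x\le0.09$, and put $k=1/[x(1-x)]$. The choice
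$x=0.09$ means $0.30\le|\cos\theta|\le0.70$, which contains the range of
Ref.~\cite{CXY}. The right side of Eq.~(\ref{Delta}) is convex in $c^2$, so it
is largest at an endpoint. That endpoint is $c^2=x$, because
$(D_L-K_{11})/(D_R-K_{11})<9.5$, whereas the upper endpoint would need a ratio
above $10.5$. Equation~(\ref{Q}) is also largest at $c^2=x$. Thus
\begin{align}
m_2^2&\le\bar m^2+\frac{664+\bar K}{x}+\frac{3540+\bar K}{1-x},\label{m2}\\
m_2^2&\le rS-kK_{11},\label{m2r}\\
Q&\le\bar Q=\bar m^2+\frac{664(1-x)-K_{11}}{x},\label{Qbar}
\end{align}
where $r=0.159/x+0.841/(1-x)+\bar m^2/3326$. Minimizing Eq.~(\ref{Delta}) over
$c$ gives
\begin{equation}
\Delta\ge\big(\sqrt{512-240}+\sqrt{2813-240}\big)^2>m_h^2/4,
\end{equation}
so Eq.~(\ref{A}) applies to $\tilde b_2$.

Let $A_0$ be the right side of Eq.~(\ref{A}) at the upper limit (\ref{m2}).
Then
\begin{equation}
\delta_b\ge\frac{A_0}{4}\,\frac{S-K_{11}}{rS-kK_{11}}-\frac{gK_{11}}{m_h^2}.
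\end{equation}
Since $k>r$, the ratio $(S-K_{11})/(rS-kK_{11})$ is at least $1/r$ for
$K_{11}\ge0$. For $K_{11}<0$ it is at least $[1-(k/r-1)|K_{11}|/S]/r$. With
$\delta_0=A_0/4r$ we obtain
\begin{equation}\label{db}
\delta_b\ge\begin{cases}
\delta_0-2.18\times10^{-4}K_{11}, & K_{11}\ge0,\\
\delta_0+b\,|K_{11}|, & K_{11}<0,
\end{cases}
\end{equation}
where $b=g_{\min}/m_h^2-\delta_0(k/r-1)/3326$. Here $g_{\min}=3$ for
$\bar m\le20$ GeV and $g_{\min}=0$ for $\bar m=45$ GeV.

We insert Eqs.~(\ref{Qbar}) and (\ref{db}) into Eq.~(\ref{stop}). For either
sign of $K_{11}$ each entry is a ratio of linear functions, and hence
monotonic. It is therefore enough to test $K_{11}=0$ and $\pm\bar K$. In every
row of Table~1 the maximum is at $-\bar K$. In the first row, for example, the
three points $K_{11}=+206,\ 0,\ -206$ give $m_{\tilde t_1}<81,\ 88,\ 97$ GeV.

\begin{table}[h]
\caption{Upper bounds on $m_{\tilde b_2}$ and $m_{\tilde t_1}$ for
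$m_{\tilde b_1}\le\bar m$ and $x\le\cos^2\theta\le0.49$, with the intermediate
quantities. Masses are in GeV.}
\begin{tabular}{|c|c|ccccc|c|c|}
\hline
$x$ & $\bar m$ & $\bar K$ & $r$ & $A_0$ & $\delta_0$ & $10^4b$
& $m_{\tilde b_2}$ & $m_{\tilde t_1}$\\ \hline
0.09 & 20 & 206 & 2.82 & 1.173 & 0.103 & 0.87 & 120 & 97\\
0.09 & 45 & 240 & 3.30 & 1.148 & 0.086 & $-0.71$ & 128 & 120\\
0.025 & 15 & 203 & 7.30 & 1.057 & 0.036 & 1.4 & 197 & 210\\ \hline
\end{tabular}
\end{table}

For $m_1\le5.5$ GeV and $x=0.09$ the sum rules give more. Here $\bar K=201$,
and Eq.~(\ref{m2}) gives $m_2\le117.3$ GeV. The decay
$h\to\tilde b_1\tilde b_2^*$ is then necessarily open, with
$\ell_{12}\ge0.085$. We have $\cot^22\theta\le2.053$ and
$\tan^2\theta\le10.112$. Applying the Cauchy--Schwarz inequality with
Eq.~(\ref{ellipse}) to Eqs.~(\ref{sum1}) and (\ref{sum2}) gives
\begin{align}
\Delta&\le2S+200\sqrt{16.1+16.43/\ell_{12}},\label{cs1}\\
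Q&\le m_1^2+D_L+200\sqrt{4.02+20.23/\ell_{12}}.\label{cs2}
\end{align}
Equation~(\ref{cs1}) yields $m_2\le106.5$ GeV, and hence $\ell_{12}\ge0.26$.
A second pass yields $m_2\le101.1$ GeV and $\ell_{12}\ge0.33$. A third gives
$m_2^2\le2S+1655\le10063$, while Eq.~(\ref{cs2}) gives $Q\le5187$. Therefore
\begin{equation}
\delta_b\ge\frac{1.259}{4}\,\frac{S-201}{2S+1655}-0.044\ge0.074,
\end{equation}
and Eq.~(\ref{stop}) gives $m_{\tilde t_1}^2\le5187/0.816$. For any gluino mass,
\begin{equation}\label{window}
m_{\tilde b_2}<101~{\rm GeV},\qquad m_{\tilde t_1}<80~{\rm GeV}.
\end{equation}

If the gluino is also light, the top quark decays to $\tilde t_1\tilde g$
through the strong interaction. Let $y_{\tilde t}=m_{\tilde t_1}/m_t$ and
$y_{\tilde g}=m_{\tilde g}/m_t$, and let $\ell$ be the two-body phase space
factor. Then
\begin{equation}
\Gamma(t\to\tilde t_1\tilde g)=\frac{\alpha_sm_t}{3}\,\ell
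\left(1+y_{\tilde g}^2-y_{\tilde t}^2+2\xi y_{\tilde g}\right),
\end{equation}
where $|\xi|\le1$ contains the stop mixing and the phases. Take
$\alpha_s=0.108$, $m_t=172.5$ GeV and $m_{\tilde g}\le16$ GeV.
Equation~(\ref{window}) gives $\ell\ge0.77$ and a bracket of at least $0.607$,
so this width exceeds $2.9$ GeV. The total top width would exceed $4.2$ GeV,
and fewer than a third of top quarks would decay to $Wb$. Direct measurements
give $1.76^{+0.86}_{-0.76}$ GeV and $1.9\pm0.5$ GeV \cite{top}. The scenario of
Ref.~\cite{CXY} is thus excluded for every $m_{\tilde b_2}$. This agrees with
Refs.~\cite{Janot,KS} and uses none of their data.

We next drop the restriction on $\theta$, take the gluino heavy, and use the
$Z$ peak. The partial width is
\begin{equation}
\Gamma(Z\to\tilde b_1\tilde b_1^*)=\frac{G_Fm_Z^3}{8\sqrt2\pi}
\Big(c^2-\frac23s_W^2\Big)^2\Big(1-\frac{4m_1^2}{m_Z^2}\Big)^{3/2},
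\end{equation}
times a QCD factor of at least $1+4\alpha_s/\pi\simeq1.15$. For $m_1\le15$ GeV
it is at least $241\,(c^2-0.1541)^2$ MeV. New $Z$ decays are limited to $3.9$
MeV if hadronic and $1.3$ MeV if invisible \cite{JanotZ}. Allowing $4$ MeV
gives $0.025\le c^2\le0.283$. The last row of Table~1 then covers all mixing
angles and lowers the $300$ GeV of Ref.~\cite{BWW} to $197$ GeV. This
particular gain comes from tighter inputs and is sensitive to them. Allowing
$4.5$ MeV would give about $230$ GeV.

The first row is much more stable. Doubling the allowed Higgs width moves its
bounds from $(120,97)$ to $(124,102)$ GeV. Raising $\epsilon$ to $0.18$ instead
moves the stop bound to $111$ GeV. We impose the two inputs separately and do
not quote a joint confidence level. We have not computed loop corrections to
$D_{L,R}$. A shift of $10\%$ in them would move the mass bounds by less than
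about $5\%$, but the shift could be larger when the bottom Yukawa coupling is
of order one.

For a heavy gluino our bounds stop short of a strict exclusion, because direct
stop limits depend on the stop decays. We can, however, estimate how exposed
the remaining region is. A stop this light has little or no phase space for
$\tilde t_1\to W\tilde b_1$. Unless it has another fast decay, it forms a bound
state $\eta$ which annihilates, with
$\Gamma(\eta\to\gamma\gamma)=32\alpha^2|R(0)|^2/27m_\eta^2$ \cite{BJ}. A
Coulomb wave function with $\alpha_s=0.18$ gives $7$ keV at $m_\eta\simeq m_h$.
The corresponding SM quantity is
$\Gamma(h\to\gamma\gamma)B(h\to gg)\simeq0.76$ keV. At leading order the
diphoton peak would thus be about $9B(\eta\to gg)$ times that of the Higgs
boson, up to a factor of a few. No such peak is seen \cite{diphoton}, and Batell
and Jung \cite{BJ} exclude narrow stops up to about $125$ GeV from resonances of
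this kind. Their analysis assumes unmixed sbottoms, and we have not recomputed
$B(\eta\to gg)$ with $\tilde b_1$ present. We therefore regard this as a strong
indication and not as part of the bound.
\vspace*{.2cm}

\noindent{\bf Conclusions}~~
A light sbottom can hide from both the $Z$ and the Higgs boson only if its
$SU(2)$ partners are light as well. For $0.30\le|\cos\theta|\le0.70$ and
$m_{\tilde b_1}\le20$ GeV, the inputs (\ref{input}) require at leading order
$m_{\tilde b_2}<120$ GeV and $m_{\tilde t_1}<97$ GeV. For
$m_{\tilde b_1}\le5.5$ GeV the bounds are $101$ and $80$ GeV, and up to
$m_{\tilde b_1}=45$ GeV they are $128$ and $120$ GeV. Unlike the limits from
$R_b$, they cannot be evaded by raising the gluino mass or by adjusting CP
phases, and they hold for every choice of stop mixing.

\begin{thebibliography}{99}
\bibitem{Carena} M.~Carena, S.~Heinemeyer, C.~E.~M.~Wagner and G.~Weiglein,
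Phys. Rev. Lett. {\bf 86}, 4463 (2001), hep-ph/0008023.
\bibitem{Berger} E.~L.~Berger {\em et al.}, Phys. Rev. Lett. {\bf 86}, 4231
(2001).
\bibitem{CXY} J.~Cao, Z.~Xiong and J.~M.~Yang, hep-ph/0111144.
\bibitem{Cho} G.-C.~Cho, Phys. Rev. Lett. {\bf 89}, 091801 (2002).
\bibitem{Baek} S.~Baek, hep-ph/0205013.
\bibitem{real} K.~Cheung and W.-Y.~Keung, hep-ph/0207219;
Z.~Luo and J.~L.~Rosner, hep-ph/0306022.
\bibitem{Janot} P.~Janot, hep-ph/0403157.
\bibitem{KS} D.~E.~Kaplan and M.~D.~Schwartz, arXiv:0804.2477.
\bibitem{BWW} B.~Batell, C.~E.~M.~Wagner and L.-T.~Wang, arXiv:1312.2590.
\bibitem{blind} J.~R.~Espinosa, C.~Grojean, V.~Sanz and M.~Trott,
arXiv:1207.7355; J.~Fan, M.~Reece and L.-T.~Wang, arXiv:1412.3107.
\bibitem{Djouadi} A.~Djouadi, Phys. Rept. {\bf 459}, 1 (2008).
\bibitem{ATLAS26} ATLAS Collaboration, arXiv:2608.07332.
\bibitem{Gfitter} Y.~Fischer {\em et al.}, arXiv:2607.09861.
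\bibitem{ATLAS22} ATLAS Collaboration, Nature {\bf 607}, 52 (2022).
\bibitem{top} ATLAS Collaboration, Eur. Phys. J. C {\bf 78}, 129 (2018);
ATLAS-CONF-2019-038.
\bibitem{JanotZ} P.~Janot, hep-ph/0302076.
\bibitem{BJ} B.~Batell and S.~Jung, arXiv:1504.01740.
\bibitem{diphoton} ATLAS Collaboration, arXiv:1407.6583; arXiv:2102.13405.
\end{thebibliography}

\end{document}
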